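\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\hatX}{\hat{X}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Ri}{R^{\mathrm{i}}}
\newcommand{\Rc}{R^{\mathrm{c}}}
\newcommand{\Pc}{\mathrm{P}_{\mathrm{c}}}
\allowdisplaybreaks

\begin{document}

\title{Exponential Strong Converse for Content Identification with Lossy Recovery via H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the exponential strong converse for content identification with lossy recovery (Zhou, Tan, Yu and Motani, 2018). H\"older's inequality bounds the probability of correct decoding by a sum of norms, and an induction on the blocklength bounds that sum by a single-letter quantity. The source distribution is never changed and no Markov constraint is relaxed. The resulting bound holds at every blocklength, has prefactor $1$ in place of $7$, and has an exponent at least as large as that of Zhou \emph{et al.} The exponent is bounded below by an explicit multiple of the squared distance to the rate-distortion region, with the distance truncated at one.
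\end{abstract}

\begin{IEEEkeywords}
Content identification, Lossy source coding, Exponential strong converse, H\"older's inequality, Tensorization
\end{IEEEkeywords}

\section{Introduction}

Can a smudged fingerprint be matched to its owner, and then restored, when the archive holds only compressed copies of noisy scans? The answer depends on the number of people enrolled, the storage spent on each, and the accuracy required. Tuncel and G\"und\"uz~\cite{TG} determined the region of feasible tradeoffs. Zhou, Tan, Yu and Motani~\cite{ZTYM} proved that outside this region the probability of success decays exponentially in the blocklength. This paper gives a short and elementary proof of their theorem.

\subsection{Related Works}

The model contains biometrical identification~\cite{Willems}, identification with compressed storage~\cite{Tuncel} and the Wyner--Ziv problem~\cite{WZ}. For biometrical identification, Yachongka and Yagi~\cite{YY} obtained a strong converse by Arimoto's method~\cite{Arimoto}. The only proof we know for the general model is that of~\cite{ZTYM}. It builds on Oohama's information spectrum analysis of the Wyner--Ziv problem~\cite{Oohama}, and uses seven spectrum events, two sequences of auxiliary random variables and recursively tilted distributions.

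The simplest later approach to such problems that we know is the change-of-measure method of Tyagi and Watanabe~\cite{TW}; see also~\cite{HWS}. Watanabe~\cite{Watanabe} sharpened it to find the exact strong converse exponent of the Wyner--Ziv problem. This method conditions the source on successful decoding, which destroys memorylessness and the single-letter Markov chains. The chains are replaced by divergence penalties, and the penalized expression is single-letterized by a superadditivity inequality and the Csisz\'ar sum identity. A compactness argument then relates it to the original region. Recently, Zhou~\cite{Zhou26} used martingales to obtain the second-order Wyner--Ziv rate under an overlap condition on the channel.

Our proof is closer to the use of functional inequalities in converses~\cite{AG,LCV,LCCV,LvHV}. As observed in~\cite{LCCV}, the best constant in a Brascamp--Lieb-type inequality is in general too large to yield the rate region. The remedy there is to smooth the underlying measure.

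\subsection{Main Contributions and Challenges}

We show that every code satisfies the single inequality~\eqref{eq:main}. It implies both the non-asymptotic bound and the exponential strong converse of~\cite[Theorems~3 and~4]{ZTYM}. Its proof consists of two lemmas, which use only the inequalities of H\"older and Jensen.

There are two obstacles. First, the identifier sees the whole database. One averaging identity disposes of the items that were not queried. Second, the single-letter bound must retain the true source distribution and the Markov chains. We achieve this by tensorizing a norm inequality for a whole \emph{family} of functions, rather than for one function at a time. A family whose $p$-th powers sum to one is the same thing as a test channel $P_{U|Y}$, so the admissible test channels appear directly. Consequently, there are no penalties to introduce or remove, and no entropy identities or smoothing are needed.

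Several ingredients are borrowed. The plan of a one-shot H\"older bound followed by tensorization is Arimoto's~\cite{Arimoto}. The induction is modeled on the tensorization of hypercontractivity~\cite{Bonami,Beckner}, and inequalities for families of this form are known in Banach space theory as $p$-concavity inequalities~\cite{LT}. The moment generating function~\eqref{eq:Gamma} and its expansion near the origin appear in~\cite{ZTYM}, following~\cite{Oohama}, as a tool for showing that a more complicated exponent is positive. What is new here, to our knowledge, is Lemma~\ref{lem:tensor} and its use to bound the probability of correct decoding by that function directly.

\subsection{Organization of the Paper}

Section~\ref{sec:problem} describes the model and recalls the known region and exponent. Section~\ref{sec:main} states the results, Section~\ref{sec:proof} derives the main bound from two lemmas, and Section~\ref{sec:conclusion} concludes. The appendices prove all the lemmas.

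\section{Problem Formulation and Existing Results}
\label{sec:problem}

\emph{Notation:} All alphabets are finite and logarithms are natural. We write $\bar t:=1-t$ and set $0^0:=1$. The information density of a pair $(U,Y)$ is $\imath(u;y):=\log\frac{P(u,y)}{P(u)P(y)}$. Subscripts of distributions are dropped when the arguments identify them.

\subsection{Problem Formulation}

Fix $P_{XYZ}=P_XP_{Y|X}P_{Z|X}$. Without loss of generality, $P_Y$ and $P_Z$ have full support. Fix a distortion measure $d:\calX\times\hat{\calX}\to[0,d^+]$, and let $d(x^n,\hat x^n):=\frac1n\sum_{i=1}^n d(x_i,\hat x_i)$. An $(n,M,L)$-code consists of three maps $(f,g,h)$, one for each phase.
\begin{itemize}
\item \emph{Enrollment.} The pairs $(X^n(m),Y^n(m))$, $m=1,\dots,M$, are independent with law $P_{XY}^n$. The database stores $S(m):=f(Y^n(m))\in\{1,\dots,L\}$.
\item \emph{Identification.} An index $W$ is drawn uniformly from $\{1,\dots,M\}$, independently of these pairs. The query $Z^n$ is the output of $P_{Z|X}^n$ with input $X^n(W)$. The estimate of $W$ is $\hat W:=g(S(1),\dots,S(M),Z^n)$.
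\item \emph{Lossy recovery.} The reproduction is $\hatX^n:=h(S(\hat W),Z^n)$.
\end{itemize}
The probability of correct decoding at distortion level $D$ is
\begin{equation}
\Pc:=\Pr\{\hat W=W,\ d(X^n(W),\hatX^n)\le D\}.
\end{equation}
The rate-distortion region $\calR$ is the closure of the set of nonnegative triples $(\Ri,\Rc,D)$ for which some sequence of codes has $\Pc\to1$ and
\begin{equation}
\liminf_{n\to\infty}\tfrac1n\log M\ge\Ri,\qquad \limsup_{n\to\infty}\tfrac1n\log L\le\Rc. \label{eq:rates}
\end{equation}

\subsection{Existing Results}

A \emph{test channel} is a channel $P_{U|Y}$ with a finite output alphabet $\calU$, together with a map $\phi:\calU\times\calZ\to\hat{\calX}$. It defines $(X,Y,Z,U)\sim P_{XYZ}P_{U|Y}$ and $\hatX:=\phi(U,Z)$. Let $\calR^*\subset\mathbb{R}^3$ be the set of triples such that
\begin{equation}
\Ri\le I(U;Z),\qquad \Rc-\Ri\ge I(U;Y|Z)=I(U;Y)-I(U;Z),\qquad D\ge\bbE[d(X,\hatX)] \label{eq:region}
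\end{equation}
for some test channel. This set is convex by time sharing. The support lemma~\cite{CK}, applied to $P_Y$, $H(Y|U)$, $H(Z|U)$ and the distortion of the best $\phi$, shows that $|\calU|\le|\calY|+2$ suffices. Hence $\calR^*$ is also closed.

\begin{theorem}[{\cite{TG}, as stated in~\cite[Theorem~1]{ZTYM}}]
\label{thm:TG}
A nonnegative triple lies in $\calR$ if and only if it lies in $\calR^*$.
\end{theorem}

We use only the achievability half of this theorem, and only to pass from $\calR$ to $\calR^*$ in Theorem~\ref{thm:sc}.

We next recall the exponent of~\cite{ZTYM}, which is needed only for comparison. Let $\calQ$ be the set of all distributions $Q=Q_{XYZU\hatX}$ with $|\calU|\le|\calX||\calY||\calZ||\hat{\calX}|$. For $\alpha,\theta>0$ and $\mu,\beta\in[0,1]$, let
\begin{align}
\omega_Q&:=\log\frac{Q_{XYZU\hatX}}{P_{XYZ}Q_{U|Y}Q_{\hatX|UZ}}
+\alpha\Big(\bar\mu\bar\beta\log\frac{Q_{YZ|U}}{P_{YZ}}+\bar\mu\log\frac{Q_Z}{Q_{Z|U}}+\mu\, d(X,\hatX)\Big), \label{eq:omega}\\
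\Omega&:=\inf_{Q\in\calQ}\big(-\log\bbE_Q[e^{-\theta\omega_Q}]\big),\\
F(\Ri,\Rc,D)&:=\sup_{\alpha,\theta,\mu,\beta}\frac{\Omega-\theta\alpha\big(\bar\mu(\bar\beta\Rc-\Ri)+\mu D\big)}{1+5\theta+\theta\alpha\bar\mu(3-\beta)}. \label{eq:F}
\end{align}
The first term of~\eqref{eq:omega} is the sum of four log-likelihood ratios written separately in~\cite{ZTYM}. The main theorem there states that $\Pc\le7e^{-nF(\Ri,\Rc,D)}$ whenever $\frac1n\log M\ge\Ri$ and $\frac1n\log L\le\Rc$.

\begin{remark}
The arXiv version of~\cite{ZTYM} prints the coefficient of $\log(Q_Z/Q_{Z|U})$ as $\bar\mu\beta$. The intended value is $\bar\mu$, which is the one used in its supporting hyperplanes and in its evaluation of the mean of $\omega_Q$. The correction is necessary. With the printed value and $(\alpha,\theta,\mu,\beta)=(1,\frac12,0,\frac12)$,
\[
e^{-\theta\omega_Q}=\Big(\frac{P_{XYZ}Q_{U|Y}Q_{\hatX|UZ}}{Q_{XYZU\hatX}}\Big)^{1/2}\Big(\frac{P_Z}{Q_Z}\Big)^{1/4}\Big(\frac{P_{Y|Z}}{Q_{Y|ZU}}\Big)^{1/4}.
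\]
Each ratio has $Q$-mean at most one, so $\Omega\ge0$, and $F$ would be positive whenever $\Rc<2\Ri$. Yet if $X=Y=Z$ is a fair bit, storing $Y^n$ uncompressed achieves $(\frac23\log2,\log2,d^+)$.
\end{remark}

\section{Main Results: Exponential Strong Converse Theorem}
\label{sec:main}

\subsection{Preliminaries}

For $0\le a\le b$ and $\lambda\ge0$, define
\begin{align}
\xi&:=a\,\imath(U;Y)-b\,\imath(U;Z)+\lambda\, d(X,\hatX),\\
\Gamma(a,b,\lambda)&:=\sup\bbE[e^{-\xi}]\in(0,\infty], \label{eq:Gamma}
\end{align}
where the supremum is over all test channels. Our exponent is
\begin{equation}
G(\Ri,\Rc,D):=\sup_{0\le a\le b,\ \lambda\ge0}\frac{-\log\Gamma(a,b,\lambda)-(a\Rc-b\Ri+\lambda D)}{1+2b}. \label{eq:G}
\end{equation}
Taking $a=b=\lambda=0$ shows that $G\ge0$. Let $\delta=\delta(\Ri,\Rc,D)$ be the smaller of $1$ and the $\ell_\infty$ distance from $(\Ri,\Rc,D)$ to $\calR^*$. Let $K:=\max\{|\calY|+1,|\calZ|+1,e^{d^+}\}$.

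\begin{lemma}
\label{lem:G}
For every triple $(\Ri,\Rc,D)$,
\begin{itemize}
\item[i)] $G(\Ri,\Rc,D)\ge\delta^2/(6K)$;
\item[ii)] $G(\Ri,\Rc,D)\ge F(\Ri,\Rc,D)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:G}. Part i) gives the strong converse without reference to $F$. Part ii) recovers the non-asymptotic bound of~\cite{ZTYM}.

\subsection{Exponential Strong Converse}

\begin{theorem}
\label{thm:main}
For every $(n,M,L)$-code, every $D$, and all $0\le a\le b$ and $\lambda\ge0$,
\begin{equation}
\Pc^{\,1+2b}\le L^aM^{-b}e^{n\lambda D}\,\Gamma(a,b,\lambda)^n. \label{eq:main}
\end{equation}
Consequently, if $\frac1n\log M\ge\Ri$ and $\frac1n\log L\le\Rc$, then
\begin{equation}
\Pc\le e^{-nG(\Ri,\Rc,D)}\le\min\big\{e^{-nF(\Ri,\Rc,D)},\ e^{-n\delta^2/(6K)}\big\}. \label{eq:exp}
\end{equation}
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The exponential strong converse follows at once.

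\begin{theorem}
\label{thm:sc}
Let $(\Ri,\Rc,D)$ be a nonnegative triple outside $\calR$. Every sequence of codes satisfying~\eqref{eq:rates} has
\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\Pc\ge\frac{\delta^2}{6K}>0.
\end{equation}
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{thm:TG}, the triple is outside the closed set $\calR^*$, so $\delta>0$. For any $\eta>0$ and all large $n$, the bound~\eqref{eq:exp} applies to $(\Ri-\eta,\Rc+\eta,D)$. Let $\eta\to0$ and use the continuity of $\delta$.
\end{IEEEproof}

The bound also gives a second-order converse. If a code has $\Pc\ge1-\varepsilon$ and $n>6K\log\frac1{1-\varepsilon}$, then $(\frac1n\log M,\frac1n\log L,D)$ is within $\ell_\infty$ distance $\big(\frac{6K}{n}\log\frac1{1-\varepsilon}\big)^{1/2}$ of $\calR^*$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Preliminaries}

Fix $0\le a\le b$ and $\lambda\ge0$. We may assume that $\Gamma:=\Gamma(a,b,\lambda)$ is finite. Set
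\begin{equation}
q:=1+b,\qquad p:=\frac{q}{q-a},\qquad\text{so that}\quad 1\le p\le q.
\end{equation}
From now on, $(X^n,Y^n,Z^n)\sim P_{XYZ}^n$. For a function $\psi\ge0$ on $\calY^n$, define
\begin{equation}
T_n\psi(z^n):=\max_{\hat x^n}\ \bbE\Big[\psi(Y^n)\prod_{i=1}^ne^{-\lambda d(X_i,\hat x_i)/q}\ \Big|\ Z^n=z^n\Big]. \label{eq:T}
\end{equation}
Note that $T_n(c\psi)=cT_n\psi$ for $c\ge0$. Norms of functions on $\calZ^k$ are taken with respect to $P_Z^k$.

\subsection{Proof of Theorem~\ref{thm:main}}

The first lemma contains everything we need to know about the code.

\begin{lemma}
\label{lem:oneshot}
Let $1_s$ be the indicator function of $f^{-1}(s)\subseteq\calY^n$. Then
\begin{equation}
\Pc^{\,1+2b}\le L^aM^{-b}e^{n\lambda D}\Big(\sum_{s=1}^L\|T_n1_s\|_q^p\Big)^{q/p}.
\end{equation}
\end{lemma}

The second lemma is the single-letterization. It does not involve the code.

\begin{lemma}
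\label{lem:tensor}
For every $n\ge1$ and every finite family $\{\psi_s\}$ of nonnegative functions on $\calY^n$,
\begin{equation}
\sum_s\|T_n\psi_s\|_q^p\le\Gamma^{np/q}\max_{y^n}\sum_s\psi_s(y^n)^p. \label{eq:tensor}
\end{equation}
\end{lemma}

These lemmas are proved in Appendices~\ref{app:oneshot} and~\ref{app:tensor}. Apply Lemma~\ref{lem:tensor} to $\psi_s=1_s$. The sets $f^{-1}(s)$ partition $\calY^n$, so the maximum in~\eqref{eq:tensor} equals one. Substituting into Lemma~\ref{lem:oneshot} gives~\eqref{eq:main}. Optimizing over $(a,b,\lambda)$ and applying Lemma~\ref{lem:G} gives~\eqref{eq:exp}. \hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

We derived the exponential strong converse for content identification with lossy recovery from one norm inequality that tensorizes. The exponent involves only the test channels that define the rate-distortion region. We do not claim that it is the exact exponent. It would be interesting to know whether a refinement of Lemma~\ref{lem:tensor} yields the exact exponent, which is known in the Wyner--Ziv case~\cite{Watanabe}.

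\appendices

\section{Proof of Lemma~\ref{lem:oneshot}}
\label{app:oneshot}

Let $S:=f(Y^n)$, and define
\begin{equation}
\kappa(s,z^n):=\frac1M\sum_{w=1}^M\Pr\big\{g(S(1),\dots,S(w-1),s,S(w+1),\dots,S(M),z^n)=w\big\}\in[0,1].
\end{equation}
Put $\kappa_s:=\bbE[\kappa(s,Z^n)]$. The labels $S(m)$ are i.i.d.\ with law $P_S$, and $g$ outputs exactly one index. Therefore $\sum_sP_S(s)\kappa(s,z^n)=1/M$ for each $z^n$, and so
\begin{equation}
\sum_sP_S(s)\kappa_s=\frac1M. \label{eq:avg}
\end{equation}
Given $W=w$, the triple $(X^n(w),Y^n(w),Z^n)$ has law $P_{XYZ}^n$ and is independent of the other labels. Hence $\Pc=\sum_s\pi_s$, where
\begin{equation}
\pi_s:=\bbE\big[1_s(Y^n)\,\kappa(s,Z^n)\,1\{d(X^n,h(s,Z^n))\le D\}\big].
\end{equation}
Bound the last indicator by $e^{n\lambda(D-d(X^n,h(s,Z^n)))/q}$ and condition on $Z^n$. This gives
\begin{equation}
\pi_s\le e^{n\lambda D/q}\,\bbE\big[\kappa(s,Z^n)\,T_n1_s(Z^n)\big]\le e^{n\lambda D/q}\,\kappa_s^{b/q}\,\|T_n1_s\|_q, \label{eq:pis}
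\end{equation}
where the second step is H\"older's inequality with exponents $q/b$ and $q$, together with $\kappa\le1$. Raise~\eqref{eq:pis} to the power $q$ and multiply by the trivial bound $\pi_s^b\le P_S(s)^b$. Since $q/p=q-a$, we obtain
\begin{equation}
\pi_s^{1+2b}\le e^{n\lambda D}\,\big(P_S(s)\kappa_s\big)^b\,\big(\|T_n1_s\|_q^p\big)^{q-a}\cdot1^a.
\end{equation}
The exponents $b$, $q-a$ and $a$ add up to $1+2b$. Take $(1+2b)$-th roots, sum over the $L$ values of $s$, and apply H\"older's inequality:
\begin{equation}
\Pc^{\,1+2b}\le e^{n\lambda D}\Big(\sum_sP_S(s)\kappa_s\Big)^b\Big(\sum_s\|T_n1_s\|_q^p\Big)^{q-a}L^a.
\end{equation}
The lemma now follows from~\eqref{eq:avg}. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:tensor}}
\label{app:tensor}

\subsubsection*{The case $n=1$}
Index the family by $u$. By scaling, assume that $\max_y\sum_u\psi_u(y)^p=1$. Adding a function can only increase the left side of~\eqref{eq:tensor}, so we may assume that $\sum_u\psi_u(y)^p=1$ for every $y$. Discard any $\psi_u$ that is identically zero. Define a test channel by setting $P(u|y):=\psi_u(y)^p$ and letting $\phi(u,z)$ attain the maximum in $T_1\psi_u(z)$.

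Write $\zeta:=a\,\imath(U;Y)+\lambda d(X,\hatX)$, so that $\xi=\zeta-b\,\imath(U;Z)$. Since $1/p=1-a/q$, whenever $\psi_u(y)>0$ we have
\[
\psi_u(y)=P(u|y)\,P(u)^{-a/q}\,e^{-a\imath(u;y)/q}.
\]
Moreover, $P(x,y|z)P(u|y)=P(u|z)P(x,y|u,z)$ and $P(u|z)=P(u)e^{\imath(u;z)}$. Therefore
\begin{equation}
T_1\psi_u(z)=P(u)^{1/p}\,e^{\imath(u;z)}\,\bbE[e^{-\zeta/q}\,|\,U=u,Z=z]
\end{equation}
if $P(u,z)>0$, and $T_1\psi_u(z)=0$ otherwise. By Jensen's inequality and the identity $P(z)e^{q\imath(u;z)}=P(z|u)e^{b\imath(u;z)}$,
\begin{equation}
\|T_1\psi_u\|_q^q\le P(u)^{q/p}\sum_zP(z|u)\,e^{b\imath(u;z)}\,\bbE[e^{-\zeta}\,|\,U=u,Z=z]=P(u)^{q/p}\,\bbE[e^{-\xi}\,|\,U=u].
\end{equation}
Since $p/q\le1$, a second application of Jensen's inequality gives
\begin{equation}
\sum_u\|T_1\psi_u\|_q^p\le\sum_uP(u)\,\bbE[e^{-\xi}\,|\,U=u]^{p/q}\le\bbE[e^{-\xi}]^{p/q}\le\Gamma^{p/q}.
\end{equation}

\subsubsection*{The induction step}
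Let $n\ge2$. Write $z^n=(z,v)$ with $v\in\calZ^{n-1}$, and define the following functions of $y\in\calY$ and of $v$:
\[
\chi_{s,v}(y):=T_{n-1}[\psi_s(y,\cdot)](v),\qquad A_s(v):=\|T_1\chi_{s,v}\|_q.
\]
Given $Z^n$, the pairs $(X_i,Y_i)$ are independent. Allowing $\hat x_2,\dots,\hat x_n$ to depend on $Y_1$ can only increase the maximum in~\eqref{eq:T}. Thus $T_n\psi_s(z,v)\le T_1\chi_{s,v}(z)$, and hence $\|T_n\psi_s\|_q\le\|A_s\|_q$.

Let $w_s:=(A_s/\|A_s\|_q)^{q-p}$, with $w_s:=0$ if $A_s\equiv0$. Since $p\le q$, H\"older's inequality shows that every $B\ge0$ on $\calZ^{n-1}$ satisfies
\begin{equation}
\sum_vP(v)w_s(v)B(v)^p\le\|B\|_q^p,\quad\text{with equality for }B=A_s. \label{eq:dual}
\end{equation}
Consequently,
\begin{align}
\sum_s\|T_n\psi_s\|_q^p
&\le\sum_{s,v}P(v)w_s(v)\,\|T_1\chi_{s,v}\|_q^p \label{eq:i1}\\
&\le\Gamma^{p/q}\max_y\sum_{s,v}P(v)w_s(v)\,\chi_{s,v}(y)^p \label{eq:i2}\\
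&\le\Gamma^{p/q}\max_y\sum_s\big\|T_{n-1}[\psi_s(y,\cdot)]\big\|_q^p \label{eq:i3}\\
&\le\Gamma^{np/q}\max_{y^n}\sum_s\psi_s(y^n)^p. \label{eq:i4}
\end{align}
Here \eqref{eq:i1} uses the equality in~\eqref{eq:dual}. Step \eqref{eq:i2} is the case $n=1$ for the family $(P(v)w_s(v))^{1/p}\chi_{s,v}$, indexed by $u=(s,v)$. Step \eqref{eq:i3} is~\eqref{eq:dual} with $B(v)=\chi_{s,v}(y)$, and \eqref{eq:i4} is the induction hypothesis. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:G}}
\label{app:G}

\subsubsection*{Part i)}
Assume that $\delta>0$. The open cube of half-side $\delta$ centered at $(\Ri,\Rc,D)$ is disjoint from the convex set $\calR^*$. Separating the two gives $(a,b,\lambda)$ with $|a|+|b|+|\lambda|=1$ such that
\begin{equation}
a r^{\mathrm c}-b r^{\mathrm i}+\lambda\Delta\ge a\Rc-b\Ri+\lambda D+\delta\qquad\text{for all }(r^{\mathrm i},r^{\mathrm c},\Delta)\in\calR^*. \label{eq:sep}
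\end{equation}
By~\eqref{eq:region}, $\calR^*$ is unbounded in the directions $(0,1,0)$, $(-1,-1,0)$ and $(0,0,1)$. This forces $0\le a\le b$ and $\lambda\ge0$. Every test channel gives a point $(I(U;Z),I(U;Y),\bbE[d(X,\hatX)])$ of $\calR^*$, at which the left side of~\eqref{eq:sep} equals $\bbE[\xi]$.

Next, $\bbE[e^{\imath(U;Y)}]=\sum_{u,y}P(u|y)P(y|u)\le|\calY|$ and $\bbE[e^{-\imath(U;Y)}]\le1$, and likewise for $Z$. As $a+b+\lambda=1$, convexity of the exponential gives
\[
\bbE[e^{|\xi|}]\le a\,\bbE[e^{|\imath(U;Y)|}]+b\,\bbE[e^{|\imath(U;Z)|}]+\lambda e^{d^+}\le K.
\]
For $t\in[0,1]$, the power series yields $e^{-t\xi}\le1-t\xi+t^2e^{|\xi|}$. Taking expectations and using~\eqref{eq:sep} and $\log(1+x)\le x$, we get
\begin{equation}
\log\Gamma(ta,tb,t\lambda)\le-t(a\Rc-b\Ri+\lambda D+\delta)+Kt^2.
\end{equation}
Hence $G\ge(t\delta-Kt^2)/(1+2t)$. The choice $t=\delta/(2K)\le1/4$ gives $G\ge\delta^2/(6K)$.

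\subsubsection*{Part ii)}
Given $(\alpha,\theta,\mu,\beta)$, set $(a,b,\lambda):=\theta\alpha(\bar\mu\bar\beta,\bar\mu,\mu)$, so that $0\le a\le b$.

We first note that $|\calU|\le|\calY|$ suffices in~\eqref{eq:Gamma}. For any test channel, $\bbE[e^{-\xi}\,|\,U=u]$ depends only on $P_{Y|U=u}$ and $\phi(u,\cdot)$. Hold these fixed, and maximize $\bbE[e^{-\xi}]$ over $P_U\ge0$ subject to the $|\calY|$ equations $\sum_uP_U(u)P_{Y|U}(y|u)=P_Y(y)$. This is a linear program over a nonempty polytope, so it has an optimal solution with at most $|\calY|$ nonzero entries.

The joint law $Q$ of a test channel with $|\calU|\le|\calY|$ belongs to $\calQ$. For this $Q$, the first term of~\eqref{eq:omega} vanishes and $Q_{YZ|U}/P_{YZ}=Q_{Y|U}/P_Y$, so $\theta\omega_Q=\xi$. It follows that $\Omega\le-\log\Gamma(a,b,\lambda)$. Thus the numerator in~\eqref{eq:F} is at most the numerator in~\eqref{eq:G}. The denominator in~\eqref{eq:F} is $1+5\theta+b(3-\beta)\ge1+2b$. So each positive term in the supremum~\eqref{eq:F} is at most $G$. Since $G\ge0$, we conclude that $F\le G$. \hfill\IEEEQED

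\begin{thebibliography}{99}

\bibitem{TG} E.~Tuncel and D.~G\"und\"uz, ``Identification and lossy reconstruction in noisy databases,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~2, 2014.

\bibitem{ZTYM} L.~Zhou, V.~Y.~F. Tan, L.~Yu, and M.~Motani, ``Exponential strong converse for content identification with lossy recovery,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~8, 2018. Numbering refers to arXiv:1702.06649.

\bibitem{Willems} F.~Willems, T.~Kalker, J.~Goseling, and J.-P. Linnartz, ``On the capacity of a biometrical identification system,'' in \emph{Proc. IEEE ISIT}, 2003.

\bibitem{Tuncel} E.~Tuncel, ``Capacity/storage tradeoff in high-dimensional identification systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, 2009.

\bibitem{WZ} A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, 1976.

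\bibitem{YY} V.~Yachongka and H.~Yagi, ``Reliability function and strong converse of biometrical identification systems,'' in \emph{Proc. ISITA}, 2016.

\bibitem{Arimoto} S.~Arimoto, ``On the converse to the coding theorem for discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~3, 1973.

\bibitem{Oohama} Y.~Oohama, ``Exponential strong converse for source coding with side information at the decoder,'' \emph{Entropy}, vol.~20, no.~5, 2018.

\bibitem{TW} H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure arguments,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~2, 2020.

\bibitem{HWS} M.~Hamad, M.~Wigger, and M.~Sarkiss, ``Strong converses using typical changes of measures and asymptotic Markov chains,'' arXiv:2301.06289, 2023.

\bibitem{Watanabe} S.~Watanabe, ``Tight exponential strong converses for lossy source coding with side-information and distributed function computation,'' arXiv:2504.16380, 2025.

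\bibitem{Zhou26} L.~Zhou, ``Exact second-order asymptotics for the discrete Wyner--Ziv problem,'' arXiv:2610.11998, 2026.

\bibitem{AG} R.~Ahlswede and P.~G\'acs, ``Spreading of sets in product spaces and hypercontraction of the Markov operator,'' \emph{Ann. Probab.}, vol.~4, no.~6, 1976.

\bibitem{LCV} J.~Liu, P.~Cuff, and S.~Verd\'u, ``Secret key generation with one communicator and a one-shot converse via hypercontractivity,'' in \emph{Proc. IEEE ISIT}, 2015.

\bibitem{LCCV} J.~Liu, T.~A. Courtade, P.~Cuff, and S.~Verd\'u, ``Smoothing Brascamp--Lieb inequalities and strong converses for common randomness generation,'' arXiv:1602.02216, 2016.

\bibitem{LvHV} J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via reverse hypercontractivity,'' arXiv:1812.10129, 2018.

\bibitem{Bonami} A.~Bonami, ``\'Etude des coefficients de Fourier des fonctions de $L^p(G)$,'' \emph{Ann. Inst. Fourier}, vol.~20, no.~2, 1970.

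\bibitem{Beckner} W.~Beckner, ``Inequalities in Fourier analysis,'' \emph{Ann. of Math.}, vol.~102, no.~1, 1975.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces II: Function Spaces}. Springer, 1979.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
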